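\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\N{\mathbb N}
\def\rr{\tilde{r}}
\def\sr{\hat{r}}

\begin{document}

\title{Online size Ramsey numbers: Subdivisions and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online size Ramsey game Builder presents edges one at a time and Painter makes each of them red or blue. The number of rounds Builder needs to obtain a red $G$ or a blue $H$ is denoted by $\rr(G,H)$. Let $H$ arise from an arbitrary graph by replacing its edges with paths of length at least $10$, and let $H$ have $m$ edges and maximum degree $\Delta$. We prove that
$$m\Delta/12\le \rr(H,H)\le Cm(\Delta+\log\log m)$$
for an absolute constant $C$. This determines the order of $\rr(H,H)$ if $\Delta\ge\log\log m$. For bounded $\Delta$ it gives the linear bound asked for by Conlon, up to a factor $\log\log m$. The offline analogue is false, so we obtain graphs of maximum degree $3$ whose online size Ramsey numbers are of smaller order than their size Ramsey numbers. We also prove that $\rr(G,T)$ is linear for every bounded degree graph $G$ and every bounded degree tree $T$.
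\end{abstract}

\section{Introduction}

Fix finite graphs $G$ and $H$. Two players, Builder and Painter, play on the edges of $K_\N$. A round consists of Builder selecting a new edge and Painter making it red or blue. Builder wants a red copy of $G$ or a blue copy of $H$ to appear early, and Painter wants to postpone this. The length of the game under optimal play is the online size Ramsey number $\rr(G,H)$, first studied by Beck \cite{beck} and by Kurek and Ruci\'nski \cite{kr}. It never exceeds the size Ramsey number $\sr(G,H)$, which is what Builder needs if he must select all his edges before he sees any colour.

Most sharp results on this game concern paths and cycles. Grytczuk, Kierstead and Pra\l at \cite{gkp} showed that $\rr(P_n,P_n)\le 4n-7$. Adamski and Bednarska-Bzd\k{e}ga \cite{c4} proved that $\rr(C_4,P_n)=2n-2$ for $n\ge8$. Together with Bla\v zej \cite{abb} they showed that, for fixed $k$, $\rr(C_k,C_n)$ equals $2n+o(n)$ if $k$ is even and is at most $3n+o(n)$ if $k$ is odd. For these graphs the size Ramsey numbers are linear too, so seeing the colours saves Builder only a constant factor.

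Two general questions lie behind this work. The first is due to Conlon \cite[Problem 4.1]{con}: is $\rr(H,H)$ linear for all graphs $H$ of bounded degree? For $\sr(H,H)$ the answer is negative, as shown by R\"odl and Szemer\'edi \cite{rs}, whose bound was strengthened by Tikhomirov \cite{tik}. The second question, raised for instance in \cite{odd,bdv}, is for which graphs $\rr(H,H)=o(\sr(H,H))$. Conlon \cite{con} proved this for an infinite sequence of cliques, and Bla\v zej, Dvo\v r\'ak and Valla \cite{bdv} for a sequence of trees. In all the examples we know of, the degrees are unbounded.

We study both questions for subdivisions, the usual first step beyond trees and cycles in size Ramsey theory. Call $H$ a \emph{$10$-subdivision} if it is obtained from a nonempty graph without isolated vertices by replacing the edges with internally disjoint paths of length at least $10$. The lengths need not be equal. As far as we know, the best upper bounds on $\rr(H,H)$ for general subdivisions are the offline ones. If the degrees are bounded and all paths have a fixed length $\ell$, then Dragani\'c, Krivelevich and Nenadov \cite{dkn}, improving on Kohayakawa, Retter and R\"odl \cite{krr}, proved that $\sr(H,H)=O(m^{1+1/\ell})$, where $m$ is the number of edges of $H$. They obtained a linear bound for paths of length at least a suitable multiple of $\log m$ \cite{roll}. Our main result shows that in the online game constant length already gives an almost linear bound, and it gives the right dependence on the maximum degree.

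\begin{theorem}\label{main}
There is an absolute constant $C$ such that every $10$-subdivision $H$ with $m$ edges and maximum degree $\Delta$ satisfies
$$m\Delta/12\le\rr(H,H)\le Cm(\Delta+\log\log m).$$
\end{theorem}

\begin{cor}
If $\Delta\ge\log\log m$, then $\rr(H,H)=\Theta(m\Delta)$. If $\Delta$ is bounded, then $\rr(H,H)=O(m\log\log m)$.
\end{cor}

For example, if every edge of $K_t$ is replaced by a path of length $10$, the resulting graph has online size Ramsey number $\Theta(t^3)$.

When one of the two target graphs is a tree, the other one need not be a subdivision, and no extra factor appears.

\begin{theorem}\label{trees}
There is an absolute constant $C$ such that for every graph $G$ and every tree $T$, both of maximum degree at most $\Delta$, where $\Delta\ge1$,
$$\rr(G,T)\le C\Delta^7\big(v(G)+v(T)\big).$$
\end{theorem}

Thus the bounds for a cycle versus a long path, in which the coefficient of $n$ is bounded independently of the length of the cycle, are instances of a phenomenon common to all graphs of bounded degree.

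Both theorems fail for size Ramsey numbers. This follows from a direct adaptation of the argument of \cite{rs,tik}, which we include for completeness.

\begin{theorem}\label{offline}
There is $c>0$ such that for infinitely many $m$ there is a $10$-subdivision $H$ with $m$ edges and maximum degree $3$ for which both $\sr(H,H)$ and $\sr(H,P_m)$ are at least $m2^{c\sqrt{\log m}}$.
\end{theorem}

\begin{cor}
There is a sequence of graphs $H_n$ of maximum degree $3$ such that $\rr(H_n,H_n)/\sr(H_n,H_n)\to0$.
\end{cor}

We do not settle Conlon's problem, even for subdivisions. The factor $\log\log m$ enters our proof only once, through a binary search along a path of length $O(\log m)$. The search is needed because Painter may use a colouring in which every short cycle has an even number of blue edges, and so control the parities of monochromatic paths. (A global version of this parity condition was used in \cite{odd}.) We believe that this is a real obstacle.

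\begin{conjecture}
There is a sequence of $10$-subdivisions $H_n$ of maximum degree $3$ such that $\rr(H_n,H_n)/e(H_n)\to\infty$.
\end{conjecture}

The proof of Theorem \ref{main} relies on small monochromatic graphs, called switches, which contain paths of both parities. In Section \ref{prelim} we prepare the tools and state that Builder can force many switches in each colour. Section \ref{secswitch} is devoted to the proof of this statement. Theorems \ref{main}, \ref{trees} and \ref{offline} are proved in the last three sections.

\section{Preliminaries}\label{prelim}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N(S)$ for the set of vertices having a neighbour in $S$. Logarithms are to base $2$. A vertex of the board is \emph{free} as long as no selected edge contains it.

We adopt two conventions. First, if a strategy tells Builder to select an edge which is already coloured, he reads its colour without using a round. Second, Builder may make random choices. Suppose that against every strategy of Painter they lead to a given goal within $t$ rounds with positive probability. Then Painter has no strategy preventing that goal. Games of bounded length are determined, so Builder can force the goal within $t$ rounds.

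A graph is \emph{$t$-sparse} if every nonempty set $S$ of at most $t$ vertices spans fewer than $2|S|$ edges. The first lemma shows that Builder can keep a graph sparse although Painter influences which edges enter it.

\begin{lemma}\label{random}
Let $V$ be a set of at most $3L$ elements. Suppose that a graph $R$ on $V$ is built in finitely many steps of the following form. The history determines a set $W\subseteq V$ and a set of at least $L/2$ elements of $V$. An element $z$ is chosen uniformly from the latter set, and then at most one edge $zw$ with $w\in W$ is added to $R$. If every element belongs to $W$ in at most $D$ steps, then with positive probability $R$ is $L/(200D^2)$-sparse.
\end{lemma}

\begin{proof}
Fix $S\subseteq V$ with $|S|=k$. At most $Dk$ steps have $W\cap S\ne\emptyset$. In each of them, conditionally on the past, $z\in S$ with probability at most $2k/L$. Hence $S$ spans at least $2k$ edges with probability at most
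$\binom{Dk}{2k}(2k/L)^{2k}\le(eDk/L)^{2k}$.
There are at most $(3eL/k)^k$ such sets $S$. So the probability that the assertion fails is at most
$$\sum_{1\le k\le L/(200D^2)}\Big(\frac{3e^3D^2k}{L}\Big)^k\le\sum_{k\ge1}3^{-k}<1.\qedhere$$
\end{proof}

The link between local sparseness and expansion is standard, see for example \cite{kriv}.

\begin{lemma}\label{expand}
In a $t$-sparse graph of minimum degree at least $4a$, every nonempty set $S$ with $|S|\le t/a$ satisfies $|S\cup N(S)|>a|S|$.
\end{lemma}

\begin{proof}
Otherwise $S\cup N(S)$ has at most $a|S|\le t$ vertices and spans at least $2a|S|$ edges.
\end{proof}

We will also use the fact that a graph with $n$ vertices and at least $\delta n$ edges has a subgraph of minimum degree at least $\delta$.

All our strategies maintain a partial embedding and replace its pieces once they are worn out. An embedding procedure that discards vertices and embeds them again appears, for a fixed random graph, in \cite{dkn}. Here is the simplest form of our strategy.

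\begin{lemma}\label{replace}
Let $d,k\ge1$ be integers. Let $G$ be a graph of maximum degree at most $k$, with a (possibly empty) independent set $I$ such that all vertices outside $I$ have degree at most $d$. Put $D=4(d+1)k$ and let $L\ge8\max(v(G),dD)$ be an integer. Then within $dkL$ rounds Builder can force a red $G$, or a blue $L/(200D^2)$-sparse graph with $L$ vertices, at least $kL/2$ edges and maximum degree at most $D$.
\end{lemma}

\begin{proof}
Builder plays on a set $V$ of $L$ free vertices. He maintains a blue graph $R$ on $V$, initially without edges, and an injective partial map $\phi$ from $V(G)$ to $V$ which sends every edge inside its domain to a red edge. Initially the domain is $I$, and it always contains $I$. If $\phi$ becomes total, there is a red $G$. Assume that this does not happen.

In a step Builder picks a vertex $v$ outside the domain. Let $W$ be the set of images of its neighbours in the domain, so $|W|\le d$. He chooses $z$ uniformly among the vertices of $V$ which are not retired, not in the image of $\phi$, and not adjacent to $W$ in $R$. He selects all edges between $z$ and $W$. If they are all red, he sets $\phi(v)=z$. Otherwise he adds one of the blue ones to $R$.

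The vertices of $W\cup\{z\}$ take part in this step, and a vertex \emph{retires} after taking part in $D$ steps. If $\phi(u)$ retires and $u\notin I$, Builder removes $u$ from the domain. If $\phi(u)$ retires and $u\in I$, he removes the neighbours of $u$ from the domain and redefines $\phi(u)$ as any unretired vertex outside the image.

Builder makes $kL$ steps. At most $(d+1)kL/D=L/4$ vertices retire, so at most $L/4+v(G)+dD\le L/2$ vertices are ever excluded from the choice of $z$. A retirement removes at most $k$ vertices from the domain. Hence at most $v(G)+kL/4\le kL/2$ steps extend $\phi$, and each remaining step adds a new edge to $R$. The degrees in $R$ are at most $D$, and Lemma \ref{random} completes the proof.
\end{proof}

From now until the end of Section \ref{secmain}, $H$ is a $10$-subdivision with $m$ edges and maximum degree $\Delta\ge2$. By declaring some vertices of degree $2$ to be branch vertices, we may assume that $H$ is obtained from a graph $F$ without isolated vertices by replacing each edge $e$ with a path of length $\ell_e$, where
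$$10\le\ell_e\le19.$$
Put $g=e(F)$. Then $10g\le m\le19g$, $v(F)\le2g$, $v(H)\le20g$ and $\Delta\le2g$. The degree of $v$ in $F$ is denoted by $\deg v$. An \emph{incidence} is a pair $(v,e)$ with $v\in e\in E(F)$, so there are $2g$ incidences.

For an integer $K\ge1$, a \emph{$K$-store} is a monochromatic graph which still has a vertex of degree at least $K\Delta$ after any $Kg$ or fewer of its vertices are deleted. From a $K$-store Builder can take vertex-disjoint stars one after another, each with any desired number of leaves up to $K\Delta$, as long as he takes at most $Kg$ vertices in total.

\begin{lemma}\label{store}
Within $O(K^2g\Delta)$ rounds Builder can force a red $H$ or a blue $K$-store. The same holds with the colours interchanged.
\end{lemma}

\begin{proof}
Apply Lemma \ref{replace} with $G=H$, $I=V(F)$, $d=2$, $k=2K\Delta$, $D=12k$ and $L=768Kg$. Deleting $Kg$ vertices from the blue graph destroys at most $KgD\le kL/4$ edges. At least $kL/4$ edges remain, so some vertex has degree at least $k/2=K\Delta$.
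\end{proof}

A \emph{switch} is a monochromatic copy of $K_{1,16,16}$. The vertices of one of its classes of size $16$ are called its \emph{ports}. Any two ports are joined in the switch by paths of all lengths from $2$ to $15$. Indeed, the even lengths are obtained by alternating between the large classes, and the odd lengths by inserting the vertex of the small class into such a path.

The following theorem is the main step towards Theorem \ref{main}.

\begin{theorem}\label{switch}
Within $O(g(\Delta+\log\log m))$ rounds Builder can force a monochromatic $H$ or $2g$ vertex-disjoint blue switches. The same holds for red switches.
\end{theorem}

\section{Proof of Theorem \ref{switch}}\label{secswitch}

By symmetry it is enough to consider blue switches. Throughout this section we assume that Painter creates neither a monochromatic $H$ nor $2g$ vertex-disjoint blue switches. We show that she cannot keep this up for more than $O(g(\Delta+\log\log m))$ rounds. Put
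$$D=300,\qquad L=30000D^2g.$$

A \emph{block} is a red copy of $K_{32}$. A \emph{frame} is a bipartite graph whose vertices are pairwise disjoint blocks, such that all edges of the board between two adjacent blocks are blue. Builder first forces a frame with good expansion, and then uses it to detect parities.

\subsection{Building a frame}

\begin{lemma}\label{frame}
Within $O(g\Delta)$ rounds Builder can force a $150g$-sparse frame with at most $3L$ blocks, minimum degree at least $24$ and maximum degree at most $D$.
\end{lemma}

\begin{proof}
Let $s=32\cdot2^D$ and $p=32\cdot2^{2Ds}$, and let $\rho$ be the Ramsey number of $K_p$. These are absolute constants. To \emph{open} a set of $\rho$ vertices means to select all edges inside it. The set is \emph{bad} if it contains no red $K_p$. A bad set contains a blue switch, and all sets opened below are disjoint, so fewer than $2g$ of them are bad.

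Builder opens $L+2g$ sets of free vertices and obtains $L$ disjoint red copies of $K_p$, the \emph{pool cliques}. On other vertices he forces a red $K$-store by Lemma \ref{store}, where $K$ is a sufficiently large absolute constant.

For every $v\in V(F)$ he keeps a star $S_v$ from the store, with its leaves divided into $2\deg v$ groups of size $\rho$. For every incidence $(v,e)$ he keeps a \emph{socket} $A_{v,e}$, which is a red clique inside a group of $S_v$, initially of size $s$. Whenever $(v,e)$ has no socket, he opens new groups of $S_v$ until he finds one that is not bad, and takes the socket from it. If he needs a new group and all groups of $S_v$ have been opened, he discards all sockets in $S_v$ and replaces $S_v$ with a new star.

To \emph{compare} a socket $A$ with a pool clique $Z$, Builder selects all edges between them. He shrinks $Z$ to at least $|Z|/2^s$ vertices having the same red neighbourhood in $A$. Then he shrinks $A$ to at least half of its vertices so that all edges between $A$ and $Z$ have one colour. This colour is the result of the comparison, and it is preserved by later shrinking. Every socket will be compared at most $D$ times and every pool clique at most $2D$ times, so they all retain at least $32$ vertices.

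Builder tries to \emph{link} each edge $e=uv$ of $F$, that is, to assign to it its own pool clique $Z_e$ joined in red to both $A_{u,e}$ and $A_{v,e}$. The link is cancelled when one of these sockets is discarded. If all edges are linked, there is a red $H$: the centres of the stars are the branch vertices, and the path for $e=uv$ passes through $\ell_e-3$ vertices of $A_{u,e}$, one vertex of $Z_e$ and one vertex of $A_{v,e}$. So some edge is always unlinked.

Builder records blue results in a bipartite graph $R$ between the pool cliques and all sockets, current or discarded. In a step he picks an unlinked edge $e=uv$ and puts $W=\{A_{u,e},A_{v,e}\}$. He chooses $Z$ uniformly among the pool cliques which are not retired, not used in a current link, and not adjacent to $W$ in $R$. He compares $Z$ with both sockets in $W$. If both results are red, he links $e$. Otherwise he adds one pair with a blue result to $R$. A socket or a pool clique retires after taking part in $D$ steps, and a retired socket is discarded.

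Builder makes $DL/4=75L$ steps. At most $L/4$ pool cliques and at most $L/2$ sockets retire. Thus at most $L/4+g+2D\le L/2$ pool cliques are ever excluded from the choice of $Z$.

Let $J$ be the number of groups opened up to some moment. Replacing $S_v$ discards at most $\deg v$ sockets and happens only after its $2\deg v$ groups have been opened. So at most $L/2+J/2$ sockets have been discarded. There are at most $2g$ current sockets and fewer than $2g$ bad groups, hence
$$J\le4g+L/2+J/2,\qquad\text{and so}\qquad J\le8g+L\le2L.$$
In particular, the stars have $O(g)$ vertices in total and $O(\Delta)$ leaves each, so the store suffices. There are at most $2L$ sockets, so at most $2L$ links are cancelled and at most $g+2L\le3L$ steps create a link.

It follows that $R$ has at most $3L$ vertices, at least $72L$ edges and maximum degree at most $D$. Label the sockets in order of creation and apply Lemma \ref{random}. With positive probability $R$ is $150g$-sparse, since $L/(200D^2)=150g$. Take a subgraph of $R$ with minimum degree at least $24$ and shrink each of its cliques to $32$ vertices. This is the required frame. The store costs $O(g\Delta)$ rounds and everything else $O(g)$ rounds.
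\end{proof}

From now on $R$ is the frame given by Lemma \ref{frame}, with bipartition $(R^+,R^-)$. For a set $Y$ of its blocks, let $R_Y$ be the largest subgraph of $R-Y$ with minimum degree at least $12$.

\begin{lemma}\label{core}
Suppose that $|Y|\le10g$. Then $R_Y$ contains all but at most $20g$ blocks of $R$. Every component of $R_Y$ has more than $50g$ blocks, at least $g$ blocks in each of $R^+$ and $R^-$, and diameter $O(\log m)$.
\end{lemma}

\begin{proof}
We obtain $R_Y$ from $R-Y$ by repeatedly deleting a vertex of degree less than $12$. Each deleted vertex has at least $13$ neighbours among $Y$ and the vertices deleted earlier. So nothing is deleted if $Y$ is empty. Otherwise fewer than $|Y|$ vertices are deleted, because $Y$ and the first $|Y|$ of them would form a set of size $2|Y|$ spanning at least $13|Y|$ edges. This proves the first assertion.

By Lemma \ref{expand} with $a=3$, every ball of radius $h=\lceil\log(50g)\rceil$ in $R_Y$ has more than $50g$ vertices. So there are at most $3L/(50g)=O(1)$ pairwise disjoint balls of this radius. The balls around every $(2h+1)$-th vertex of a shortest path are disjoint, hence every component has diameter $O(h)$. Finally, a component has more than $300g=Dg$ edges, so each of its two classes has at least $g$ vertices.
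\end{proof}

\subsection{Searching the frame}

To \emph{test} a vertex $x$ against a block $X$, Builder selects the $32$ edges between them. We say that $x$ is \emph{red to} $X$ if at least $16$ of these edges are red, and \emph{blue to} $X$ otherwise. If two vertices are red to $X$, then for every $e\in E(F)$ they are joined by a red path of length $\ell_e$ with its interior in $X$.

A \emph{red triple} $(x,X,X')$ consists of two adjacent blocks of $R$ and a vertex $x$, lying in no block of $R$, which is red to both of them. A \emph{blue triple} is defined in the same way. Every blue triple contains a blue switch.

\begin{lemma}\label{search}
Within $O(g(\Delta+\log\log m))$ further rounds Builder can force $5g$ vertex-disjoint triples, each of them red or blue.
\end{lemma}

\begin{proof}
Let $Y$ be the set of blocks in the triples found so far, so $|Y|\le10g$. Builder maintains a component $Q$ of $R_Y$. When $Y$ grows, the old component has more than $50g$ blocks, so by Lemma \ref{core} it meets the new graph $R_Y$ and therefore contains one of its components. Builder takes that component as the new $Q$. Thus $Q$ only shrinks.

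Builder works on two red copies of $H$ at once, one for each sign $\sigma\in\{+,-\}$. He assigns to the edges $e\in E(F)$ distinct blocks $X^\sigma_e$ of $Q$ lying in $R^\sigma$. He also keeps an injective partial map $\phi^\sigma$ on $V(F)$, initially empty, such that $\phi^\sigma(v)$ is red to $X^\sigma_e$ whenever $v$ is in the domain and $v\in e$. If $X_e^\sigma$ leaves $Q$, he replaces it, as Lemma \ref{core} allows, and removes both ends of $e$ from the domain of $\phi^\sigma$. Neither map can become total, since that would give a red $H$.

In a step Builder picks $v$ outside the domain of $\phi^+$ and $w$ outside the domain of $\phi^-$. He tests a free vertex $x$ against all blocks $X^+_e$ with $v\in e$ and all blocks $X^-_f$ with $w\in f$. If $x$ is red to all blocks of the first kind, he sets $\phi^+(v)=x$. If not, but $x$ is red to all blocks of the second kind, he sets $\phi^-(w)=x$.

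In the remaining case $x$ is blue to a block of $Q$ in $R^+$ and to a block of $Q$ in $R^-$. Let $X_0,X_1,\ldots,X_r$ be a shortest path in $Q$ between these two blocks. Then $r$ is odd and $r=O(\log m)$. For a tested block $X_i$ put $c_i=0$ if $x$ is blue to $X_i$, and $c_i=1$ otherwise. We know that $c_0=c_r=0$, so $c_i+i$ has different parities for $i=0$ and $i=r$. By repeatedly testing $x$ against the middle block of an interval with this property, Builder finds after at most $\lceil\log r\rceil$ tests an index $i$ such that
$$c_i+i\not\equiv c_{i+1}+i+1\pmod 2.$$
This means that $c_i=c_{i+1}$. So $(x,X_i,X_{i+1})$ is a red or a blue triple, disjoint from the earlier ones. Builder adds its blocks to $Y$ and updates $Q$.

Every block leaves $Q$ at most once, so vertices are removed from the two domains at most $6L$ times in total. Hence at most $2v(F)+6L=O(g)$ steps extend one of the maps, and every other step produces a triple. Each step costs at most $64\Delta$ rounds, apart from the $5g$ searches, which cost $O(\log\log m)$ rounds each.
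\end{proof}

\subsection{Using the red triples}

Fewer than $2g$ of the triples from Lemma \ref{search} are blue, so Builder has $3g$ disjoint red triples. We say that a vertex \emph{reaches} a red triple if it is red to at least one of its two blocks.

Suppose that $z$ and $z'$ reach a red triple $(x,X,X')$. Then for every $e\in E(F)$ they are joined by a red path of length $\ell_e$ with its interior in the triple. We have already seen this when they are red to the same block. If $z$ is red to $X$ and $z'$ is red to $X'$, the path goes from $z$ through $\ell_e-4$ vertices of $X$, then through $x$ and two vertices of $X'$, to $z'$. The first and last vertices used in each block can be chosen distinct, since $z$, $x$ and $z'$ have at least $16$ red neighbours in the relevant blocks.

Builder assigns distinct red triples $B_e$ to the edges $e\in E(F)$. He keeps an injective partial map $\phi$ on $V(F)$, initially empty, such that $\phi(v)$ reaches $B_e$ whenever $v$ is in the domain and $v\in e$. In a step he picks $v$ outside the domain and tests a free vertex $z$ against both blocks of every $B_e$ with $v\in e$. If $z$ reaches all these triples, he sets $\phi(v)=z$. Otherwise $z$ and the two blocks of some $B_e$ form a blue triple. In that case he sets this blue triple aside, replaces $B_e$ with an unused red triple, and removes the ends of $e$ from the domain.

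The blue triples set aside are disjoint, so there are fewer than $2g$ of them and the $3g$ red triples suffice. After $O(g)$ steps, each of at most $64\Delta$ rounds, the map $\phi$ is total and there is a red $H$. This contradicts our assumption and proves Theorem \ref{switch}. \qed

\section{Proof of Theorem \ref{main}}\label{secmain}

The lower bound comes from a known strategy of Painter, see \cite{bdv}. She colours an edge red unless one of its ends already has red degree $\Delta-1$. Then no red $H$ appears, and every blue edge has an end of red degree $\Delta-1$. The interiors of the subdividing paths contain a matching with $\sum_e\lfloor(\ell_e-1)/2\rfloor\ge m/3$ edges. So by the time a blue $H$ appears there are at least $m(\Delta-1)/6\ge m\Delta/12$ red edges.

For the upper bound, Builder applies Theorem \ref{switch} and Lemma \ref{store} on four disjoint infinite sets of vertices. Within $O(g(\Delta+\log\log m))$ rounds he obtains a monochromatic $H$, or else $2g$ disjoint switches and a $27$-store in each colour. In the latter case he finishes in $O(g)$ more rounds, as follows.

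In each colour he keeps one \emph{node} for every vertex and every edge of $F$. The node of a vertex $v$ is a star with $8\deg v$ leaves taken from the store, and its leaves are called ports. The node of an edge is a switch. A \emph{task} consists of a colour and an incidence $(v,e)$. To complete it, Builder must record a path of this colour, of length at most $3$, between a port of the node of $v$ and a port of the node of $e$ (both nodes in this colour). There are $2g$ tasks of each colour, and a node involved in $d$ tasks has exactly $8d$ ports.

In a step Builder picks an incomplete red task and an incomplete blue task. If one of their four nodes has no unused port, he replaces it with a new node and cancels all completed tasks involving it. He takes one unused port from each of the four nodes, marks them as used, and selects all six edges between them. In every red-blue colouring of $K_4$ one of the colours forms a connected spanning subgraph. Hence he can complete one of the two tasks with a path inside these four ports, and he records one such path.

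In $t$ steps Builder uses $4t$ ports, so at most $t/2$ completed tasks are cancelled and at least $t/2$ tasks are complete. Therefore after at most $8g$ steps all tasks of one colour are complete. In each colour at most $8g/16$ switches are replaced. The stars of each colour have at most $16g+8g$ leaves and at most $3g$ centres in total. So the switches and the stores suffice.

Suppose, by symmetry, that all red tasks are complete. Consider $e=uv$, and let $h,h'\in\{1,2,3\}$ be the lengths of the paths recorded for $(u,e)$ and $(v,e)$. They end in two different ports of the switch of $e$. Join these ports inside the switch by a path of length $\ell_e-2-h-h'$, which lies between $2$ and $15$. Together with one edge from each of the two stars, this gives a red path of length $\ell_e$ between the centres of the nodes of $u$ and $v$. Every port is used in only one step, and the inner vertices of recorded red paths are ports of blue nodes. So the paths obtained for different edges are internally disjoint, and they form a red $H$. \qed

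\section{Proof of Theorem \ref{trees}}

We use the following theorem of Friedman and Pippenger \cite{fp}. If a graph with at least one vertex satisfies $|N(S)|\ge(\Delta+1)|S|$ for every set $S$ of at most $2n-2$ vertices, then it contains every tree with $n$ vertices and maximum degree at most $\Delta$.

Apply Lemma \ref{replace} with $I=\emptyset$, $d=\Delta$, $k=8(\Delta+2)$, $D=4(\Delta+1)k$ and
$$L=8v(G)+400D^2(\Delta+2)v(T).$$
This takes at most $dkL=O(\Delta^7(v(G)+v(T)))$ rounds. If there is no red $G$, then the blue graph given by the lemma is $2(\Delta+2)v(T)$-sparse and has a subgraph of minimum degree at least $4(\Delta+2)$. By Lemma \ref{expand} with $a=\Delta+2$, every set $S$ of at most $2v(T)$ vertices of this subgraph has $|N(S)|\ge(\Delta+1)|S|$. So the subgraph contains a blue $T$. \qed

\section{Proof of Theorem \ref{offline}}

We follow Tikhomirov \cite{tik}. Let $d$ be a large power of $2$, let $n=d^{52}$ and $h=\log n$. Take a complete binary tree of depth $h$ with $n$ labelled leaves, add a perfect matching $\mu$ on the leaves, and replace every edge with a path of length $10$. Call the resulting graph $U(\mu)$, and let its root be the root of the tree.

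Let $J$ be a graph of maximum degree at most $d$ and let $x\in V(J)$. We say that $x$ \emph{supports} $\mu$ if $U(\mu)$ embeds into $J$ with the root at $x$. The subdivided tree has at most $d^{20n}$ such embeddings. Given one of them, $\mu$ is determined by $n/2$ walks of length $10$, each starting at the image of the first leaf not yet matched. So $x$ supports at most $d^{25n}$ matchings. There are at least $(n/2)!\ge(n/(2e))^{n/2}$ matchings in total, so a uniformly random one is supported with probability at most $(2e/d^2)^{n/2}\le2^{-n}$.

The set of supported matchings depends only on the ball of radius $10h+5$ around $x$, which has at most $q=d^{10h+6}$ vertices. There are at most $2^{q^2}$ such rooted balls up to isomorphism. Let $M=dq^2$ and choose $\mu_1,\ldots,\mu_M$ independently and uniformly. The probability that some ball supports $\mu_i$ for at least $q^2$ indices $i$ is at most $(2M2^{-n})^{q^2}$. This is less than $1$, because $\log M=O(\log^2d)$. Fix matchings for which no such ball exists, and let $H$ be the disjoint union of the graphs $U(\mu_i)$. Then $H$ is a $10$-subdivision of maximum degree $3$, and $m=e(H)$ satisfies $\log m=O(\log^2d)$.

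Let $\Gamma$ be a graph with $t<md/12$ edges and no isolated vertices. The set $B$ of its vertices of degree greater than $d$ has size at most $2t/d$. In $\Gamma-B$ each of the at most $2t$ vertices supports $\mu_i$ for fewer than $q^2$ indices. So for some $i$ the set $B'$ of vertices supporting $\mu_i$ has size at most $2tq^2/M=2t/d$. Colour blue the edges meeting $B\cup B'$, and colour the other edges red. There is no red $U(\mu_i)$, hence no red $H$. Every blue matching has at most $4t/d<m/3$ edges, so there is neither a blue $H$ nor a blue $P_m$. Therefore $\sr(H,H)$ and $\sr(H,P_m)$ are at least $md/12\ge m2^{c\sqrt{\log m}}$ for an absolute constant $c>0$. \qed

\end{document}
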